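# The equivariant Yamabe problem on manifolds with boundary

Claude

*Autonomous unpublished manuscript*

## Notation

- $N=\frac{2n}{n-2}$, $\bar N=\frac{2(n-1)}{n-2}$, $a=\frac{4(n-1)}{n-2}$.
- $\mathcal E$ is the Euclidean metric, $\mathbb R^n_+=\{y_n\ge0\}$, and $\omega_n$ is the volume of $S^n$.
- $\Delta_g=-\nabla^i\nabla_i$, and $R_g$ is the scalar curvature.
- $\nu$ is the outward unit normal, and $H_g=\operatorname{div}\nu$ is the mean curvature.
- $\mathcal DV=\mathcal L_Vg-\frac2n(\operatorname{div}V)g$. As an endomorphism field, it depends only on the conformal class.
- A vector field is *tangent* if its normal component vanishes on the boundary.
- $O_G(P)$ is the orbit of $P$ under $G$, and $H^1_G$ is the space of $G$-invariant functions in $H^1$.
- $f=O''(r^\lambda)$ means $\partial^jf=O(r^{\lambda-j})$ for $j\le2$.

## Introduction

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge3$ with nonempty boundary. We assume that it is of *positive type*, meaning that
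$$E_g(u)=\int_M(a|\nabla u|^2+R_gu^2)\,dv+2\int_{\partial M}H_gu^2\,d\sigma$$
is coercive on $H^1(M)$. Let $G$ be a group of isometries, which we may take to be compact. A pair $(K,c)$ is *admissible* if $K=1$ and $c\in\mathbb R$, or if $(K,c)=(0,1)$.

**Problem.** Given an admissible pair, is there a $G$-invariant metric $\tilde g$ conformal to $g$ with $R_{\tilde g}=n(n-1)K$ and $H_{\tilde g}=(n-1)c$?

With $\tilde g=u^{4/(n-2)}g$, we need a positive invariant solution of
$$a\Delta_gu+R_gu=n(n-1)Ku^{N-1}\ \text{ in }M,\qquad a\partial_\nu u+2H_gu=2(n-1)cu^{\bar N-1}\ \text{ on }\partial M.\tag{1}$$

For the trivial group, the pairs $(1,0)$ and $(0,1)$ are the two problems of J. Escobar [E2, E3]. Further cases were treated in [Mq, BC, MN], among other papers. Solvability for $K=1$ and every $c$ was conjectured by Z.-C. Han and Y. Y. Li [HL1, HL2]. X. Chen, Y. Ruan and L. Sun [CRS] reduced that conjecture to the case where $n\ge8$, the boundary is umbilic, and the Weyl tensor vanishes on $\partial M$ but not identically.

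On closed manifolds, the equivariant problem is due to E. Hebey and M. Vaugon [HV]. They reduced it to a conjectural strict inequality involving the cardinality of a minimal orbit. They and F. Madani [M1, M2] proved this inequality, subject to the positive mass theorem. The study of the equivariant problem with boundary was begun by P. T. Ho and J. Shin [HS].

To state the corresponding inequality, put
$$J_g(u)=E_g(u)-(n-1)(n-2)K\int_M|u|^Ndv-2(n-2)c\int_{\partial M}|u|^{\bar N}d\sigma,$$
$$I_g(u)=\sup_{t\ge0}J_g(tu),\qquad \mu_G=\inf_{u\in H^1_G\setminus\{0\}}I_g(u).$$
Let $\Sigma_\partial$ be the value of $J(1)$ on the geodesic ball of curvature $K$ whose boundary has principal curvatures $c$. Let $\Sigma_{\rm int}=2(n-1)\omega_n$ if $K=1$, and $\Sigma_{\rm int}=+\infty$ if $K=0$. Denote by $m_\partial$ and $m_{\rm int}$ the least cardinalities of an orbit in $\partial M$ and in $M\setminus\partial M$, and set
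$$\Lambda_G=\min(m_\partial\Sigma_\partial,\ m_{\rm int}\Sigma_{\rm int}).$$

Our main result is the boundary form of the Hebey–Vaugon conjecture, for every dimension, every group and every admissible pair.

**Theorem 1.** *We have $\mu_G<\Lambda_G$, unless $(M,g)$ is conformally diffeomorphic to the hemisphere and $G$ fixes a boundary point. In that case $\mu_G=\Lambda_G$.*

**Theorem 2.** *The problem always has a solution. More precisely, (1) has a smooth positive $G$-invariant solution with $J_g(u)=\mu_G$.*

**Corollary 3.** *The equivariant Escobar invariants*
$$Y_G=\inf_{H^1_G}\frac{E_g(u)}{\|u\|^2_{L^N(M)}},\qquad Y^\partial_G=\inf_{H^1_G}\frac{E_g(u)}{\|u\|^2_{L^{\bar N}(\partial M)}}$$
*are attained. Outside the exceptional case of Theorem 1,*
$$Y_G<n(n-1)\Big(\frac{\omega_n}2\min(m_\partial,2m_{\rm int})\Big)^{2/n},\qquad Y_G^\partial<2(n-1)(m_\partial\,\omega_{n-1})^{1/(n-1)}.$$

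The second consequence is the boundary analogue of the question of Lichnerowicz considered in [HV].

**Corollary 4.** *Suppose that $(M,g)$ is not conformally the hemisphere. For every admissible pair there is a conformal metric with $R=n(n-1)K$ and $H=(n-1)c$ whose isometry group is the whole conformal group of $(M,g)$.*

Without symmetry, one may choose where the test function concentrates, for instance at a non-umbilic point. Here the group imposes the point, and the Weyl tensor and the umbilicity tensor may vanish there to any order. As in [M1], we multiply the standard bubble by a non-radial factor invariant under the isotropy group, and copy it along the orbit.

For $c\ge0$, this factor comes from the vector field introduced by S. Brendle [Br] and adapted to boundaries in [BC, Al, CS]. For $c<0$, the model is larger than a hemisphere, and the second variation contains a boundary term of the wrong sign. The same difficulty appears in [CRS]. The new ingredient is Proposition 3.3, which handles all perturbations and all $c$ by filling in the complementary cap conformally. It also lets us dispense with conformal Fermi coordinates and curvature expansions.

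**Remark.** In one of its two cases, the proof uses the positive mass theorem (Theorem 1.2). For non-spin manifolds of dimension $n\ge8$, we rely for that theorem on the preprint of S. Brendle and Y. Wang [BW].

## 1. Generalities

### 1.1 The functional

For smooth $w>0$ we have $J_{w^{4/(n-2)}g}(u)=J_g(wu)$. The function $t\mapsto J_g(tu)$ has the form
$$p(t)=et^2-\alpha t^N-\beta t^{\bar N},\qquad e>0,\quad\alpha\ge0.$$
The quotient $p'(t)/t$ is a concave polynomial of degree at most two in $t^{2/(n-2)}$, positive at $0$. Hence $p$ has at most one positive critical point. If it exists, it is the nondegenerate global maximum, it depends smoothly on the coefficients, and $p(t)\to-\infty$.

### 1.2 The models

We attach a model to each point $P\in M$. If $P\in\partial M$, let
$$X=\mathbb R^n_+,\qquad U(y)=\Big(\frac2{K+|y+ce_n|^2}\Big)^{\frac{n-2}2}.$$
If $P$ is interior and $K=1$, let $X=\mathbb R^n$ and $U=(2/(1+|y|^2))^{(n-2)/2}$.

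The metric $g_0=U^{4/(n-2)}\mathcal E$ extends smoothly to $B=X\cup\{\infty\}$. In the boundary case, $(B,g_0)$ is the Euclidean unit ball if $K=0$, and the spherical cap of radius $\rho$ with $\cot\rho=c$ if $K=1$. In the interior case it is $S^n$. Orthogonal maps preserving $X$ are isometries of $g_0$.

The function $1$ solves (1) on $B$. Thus $\Sigma:=J_{g_0}(1)=I_{g_0}(1)$ equals $\Sigma_\partial$ or $\Sigma_{\rm int}$. For $K=1$,
$$\Sigma_\partial=2(n-1)|B|+2c|\partial B|=2(n-2)\omega_{n-1}\int_0^\rho\sin^{n-3}r\,dr,$$
and $\rho=\pi$ gives $\Sigma_{\rm int}$. So $0<\Sigma_\partial<\Sigma_{\rm int}$ in all cases.

We write $\|\cdot\|$ for the norm of $H^1(B,g_0)$. By Hardy's inequality at $0$ and $\infty$, functions and endomorphism fields satisfy
$$\|f\|^2\asymp\int_X\big(|\partial f|^2+|y|^{-2}|f|^2\big)(1+|y|)^{4-2n}dy.\tag{2}$$

### 1.3 The best constant inequality

**Theorem 1.1** ([Au] for $\mathbb R^n$; [E1] for $K=0$; [CL, MV] for $K=1$). *If $v\in L^N(X)\setminus\{0\}$ and $\nabla v\in L^2(X)$, then $I_{\mathcal E}(v)\ge\Sigma$. Equivalently, $I_{g_0}\ge\Sigma$ on $H^1(B)\setminus\{0\}$.*

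### 1.4 Korn's inequality

On a bounded Lipschitz domain of dimension $n\ge3$,
$$\|V\|_{H^1}\le C(\|\mathcal DV\|_{L^2}+\|V\|_{L^2}).$$
Moreover, for the Euclidean metric, the third derivatives of $V$ are constant linear combinations of the second derivatives of $\mathcal DV$ (see [Da]). Differentiating gives the same inequality with $H^2$ and $H^1$ in place of $H^1$ and $L^2$.

Let $h$ be a smooth trace-free symmetric tensor on $B$. Minimize $\|h-\mathcal DV\|_{L^2}$ over tangent fields orthogonal to the tangent conformal Killing fields. By Korn's inequality this problem is coercive. Elliptic regularity gives a smooth minimizer $V$, with
$$h=T+\mathcal DV,\qquad \|V\|_{H^2}+\|T\|\le C\|h\|,\tag{3}$$
$$\operatorname{tr}T=0,\qquad\operatorname{div}T=0,\qquad T(\nu,\cdot)=\tau\,\nu^\flat\ \text{ on }\partial B,\tag{4}$$
where $\tau=T(\nu,\nu)$. The projection $h\mapsto T$ extends boundedly to $H^1$, and it annihilates $\mathcal DW$ for every tangent $W\in H^2$.

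### 1.5 The positive mass theorem

Let $(\hat M,\hat g)$ be complete and connected, with a single end modelled on $X$. Suppose that $\hat g=\mathcal E+O''(|z|^{-\lambda})$ there, with $\lambda>\frac{n-2}2$. Compact boundary components are allowed. The mass is
$$\mathfrak m=\lim_{r\to\infty}\Big\{\int_{X\cap\{|z|=r\}}(\partial_j\hat g_{ij}-\partial_i\hat g_{jj})\frac{z_i}r+\int_{\partial X\cap\{|z|=r\}}\hat g_{in}\frac{z_i}r\Big\}.$$

**Theorem 1.2.** *If $R_{\hat g}=0$ and $H_{\hat g}=0$, then $\mathfrak m>0$ unless $(\hat M,\hat g)$ is isometric to $(X,\mathcal E)$.*

Without boundary, this is due to [SY] for $n\le7$, to [W] for spin manifolds, and to [BW] in general. The case with boundary reduces to this one by doubling [ABL].

## 2. Existence of solutions in the presence of symmetries

The following criterion adapts that of [HL1] to invariant functions.

**Proposition 2.1.** *Every Palais–Smale sequence of $J_g$ in $H^1_G$ at a level $\ell<\Lambda_G$ has a convergent subsequence. If $\mu_G<\Lambda_G$, then (1) has a smooth positive invariant solution with $J_g(u)=\mu_G$.*

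**Proof.** Let $(u_i)$ be such a sequence. The gradient of $J_g$ at an invariant function is invariant, so $J_g'(u_i)\to0$ in the dual of $H^1(M)$. The identity
$$J_g(u)-\frac1{\bar N}J_g'(u)u=\frac{E_g(u)}{n-1}+(n-2)K\int_M|u|^N\tag{5}$$
shows that $(u_i)$ is bounded.

Pass to a subsequence such that $u_i\rightharpoonup u$ and the measures $a|\nabla u_i|^2dv$, $|u_i|^Ndv$, $|u_i|^{\bar N}d\sigma$ converge weakly. Let $e_x,\alpha_x,\beta_x$ be the masses of their limits at $x$. These are constant on orbits. By Lions' lemma [L], the last two limits differ from $|u|^Ndv$ and $|u|^{\bar N}d\sigma$ only by their atoms, and $e_x>0$ at each of those atoms.

Suppose that $x$ is such an atom, and put
$$p_x(t)=e_xt^2-(n-1)(n-2)K\alpha_xt^N-2(n-2)c\beta_xt^{\bar N}.$$
Let $\chi_r$ be a standard cut-off of radius $r$ at $x$. In $J_g'(u_i)(\chi_r^2u_i)\to0$, let $i\to\infty$ and then $r\to0$. This gives $p_x'(1)=0$. In particular, $x\in\partial M$ if $K=0$.

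Use a chart in which $g(x)=\mathcal E$. In the same double limit, the coefficients of $J_{\mathcal E}(t\chi_ru_i)$ tend to those of $p_x$. By §1.1 and Theorem 1.1,
$$\frac{e_x}{n-1}+(n-2)K\alpha_x=p_x(1)=\max p_x\ge\Sigma,$$
where $\Sigma$ refers to the model at $x$. Summing over $O_G(x)$ and using (5) with $E_g(u)\ge0$, we get $\ell\ge\Lambda_G$, a contradiction. Hence $u_i\to u$ in $L^N(M)$ and $L^{\bar N}(\partial M)$, and therefore in $H^1$.

For the second statement, replace $|u|$ by $u_+$ in the nonlinear terms. Apply the mountain pass lemma in $H^1_G$ to paths from $0$ to the set where the functional is negative. Coercivity and the rays $t|u|$ show that the level $\ell$ lies in $(0,\mu_G]$. The negative parts of a Palais–Smale sequence tend to zero by coercivity.

We thus obtain a nonzero solution $u\ge0$, and $\mu_G\le I_g(u)=J_g(u)=\ell$. It is smooth by [Ch], and positive by the maximum principle and Hopf's lemma. ∎

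## 3. Computations on the second variation

In this section we work on the model $B$. Let $\mathcal F(\tilde g)=J_{\tilde g}(1)$, regarded as a function of an arbitrary metric $\tilde g$. The metric $g_0$ is a critical point of $\mathcal F$ (see the appendix). Let $q$ be the Hessian at $g_0$. Invariance under diffeomorphisms gives
$$q(\mathcal L_Vg_0,\cdot)=0\quad\text{for every tangent }V.\tag{6}$$

For a trace-free symmetric endomorphism field $h$ and a function $\varphi$, set
$$g_h=g_0(e^h\cdot,\cdot),\qquad Q(h,\varphi)=\tfrac12\,q\big(h+\tfrac4{n-2}\varphi g_0\big),\qquad Q^*(h,\varphi)=\sup_{s\in\mathbb R}Q(h,\varphi+s).$$
Expanding $J_{g_0}(1+\varphi)$ gives
$$Q(0,\varphi)=a\int_B(|\nabla\varphi|^2-nK\varphi^2)-ac\int_{\partial B}\varphi^2.\tag{7}$$
By §1.1, $Q(0,1)<0$. So $Q^*$ is again a quadratic form, and the maximizing $s$ is linear in $(h,\varphi)$.

The next two lemmas are proved in the appendix.

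**Lemma 3.1.** *The form $Q$ is the integral over $B$ of a quadratic form in $(h,\nabla h,\varphi,\nabla\varphi)$, plus the integral over $\partial B$ of a quadratic form in $(h,\varphi)$, with smooth coefficients.*

*Let $h$ be smooth on $B$ with $\eta:=\sup_X(|h|+|y||\partial h|)\le1$, and let $\varphi\in H^1(B)$. If $D:=\|h\|+\|\varphi\|$ is small enough, then*
$$I_{g_h}(1+\varphi)\le\Sigma+Q^*(h,\varphi)+C(\eta+D^b)D^2,\qquad b=\min\big(1,\tfrac2{n-2}\big).$$
*Moreover, the coefficients of $J_{g_h}(t(1+\varphi))$ differ from those of $J_{g_0}(t)$ by $O(D)$.*

Applying this to small multiples of $\varphi$ with $h=0$, and using Theorem 1.1, we obtain
$$Q^*(0,\varphi)\ge0.\tag{8}$$
In particular, $\varphi\mapsto Q^*(h,\varphi)$ is convex for each $h$.

**Lemma 3.2.** *If $T$ satisfies (4), then $\int_{\partial B}\tau=0$, $q(T,g_0)=0$, and*
$$q(T)=-\frac12\int_B(|\nabla T|^2+2K|T|^2)-\frac{n+2}2\,c\int_{\partial B}\tau^2.\tag{9}$$

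The last term is positive when $c<0$. We now show that a conformal correction always compensates for it.

**Proposition 3.3.** *Let $n\ge4$. There are constants $\kappa,C>0$ with the following property. Let $h$ be smooth, trace-free and invariant under a compact group $\Gamma$ of isometries of $B$, and let $T$ be given by (3). Then there is a $\Gamma$-invariant $\varphi\in H^1(B)$ such that*
$$\|\varphi\|\le C\|h\|,\qquad Q^*(h,\varphi)\le-\kappa\|T\|^2.$$

**Proof.** It suffices to find a function $f$ with
$$\|f\|\le C\|T\|,\qquad q(T+fg_0,g_0)=0,\qquad q(T+fg_0)\le-2\kappa\|T\|^2.\tag{10}$$
Indeed, put $\frac4{n-2}\varphi=f+\frac2n\operatorname{div}V$. Then
$$h+\tfrac4{n-2}\varphi g_0=T+fg_0+\mathcal L_Vg_0,$$
and both estimates follow from (3) and (6). By convexity, they survive averaging $\varphi$ over $\Gamma$.

If $B=S^n$ or $c\ge0$, Lemma 3.2 gives (10) with $f=0$. When $K=0$, we also use $\|T\|\le C\|\nabla T\|_{L^2}$. This holds by compactness, since a constant tensor satisfying (4) on the unit ball vanishes.

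Now let $B\subset S^n$ be a cap with $c<0$, and let $B'$ be the complementary cap. It is the model for the pair $(1,-c)$.

*(a) Separation of modes.* The group $O(n)$ acts on $B$ and $B'$. Its isotypic projections are averages against characters, so they preserve smoothness and (4). Components of different types are orthogonal both for $H^1$ and for $q$.

It is therefore enough to prove (10) for $T$ of a single type $\pi$, with $f$ of the same type and constants independent of $\pi$. If $\tau=0$, take $f=0$. Otherwise $\pi$ occurs in $L^2(\partial B)$. Since $\int\tau=0$, it is then the representation on spherical harmonics of some degree $l\ge1$. We assume this from now on.

*(b) Removing the boundary values.* On the sphere $\partial B$, decompose the trace-free part of the tangential restriction of $T$ as $\mathcal D_{\partial B}w+\sigma$. Here $\sigma$ is trace-free, divergence-free and of type $\pi$, and
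$$\|w\|_{H^{3/2}}\le C\|T\|_{H^{1/2}(\partial B)}\le C\|T\|.$$

We claim that $\sigma=0$. Every copy of $\pi$ is generated by an $O(n-1)$-invariant vector, so we may assume that $\sigma$ is $O(n-1)$-invariant. Such a tensor is determined by its component $\sigma_{\vartheta\vartheta}$, where $\vartheta$ is the polar angle. The divergence equation says that $\sin^{n-1}\vartheta\,\sigma_{\vartheta\vartheta}$ is constant. Smoothness at the poles forces this constant to vanish.

By the trace theorem, we can extend $w$ to a tangent field $W$ on $B$ with prescribed $\nabla_\nu W$. We choose this normal derivative so that $(\mathcal DW)(\nu,\cdot)=T(\nu,\cdot)$. Then
$$\mathcal DW=T\ \text{ on }\partial B,\qquad\|W\|_{H^2}\le C\|T\|.$$
After projection, $W$ is of type $\pi$. The tensor $h'=T-\mathcal DW$, extended by zero on $B'$, belongs to $H^1(S^n)$.

*(c) Filling in the cap.* Apply (3) on the whole sphere to write $h'=T'+\mathcal DV'$. Put $f'=\frac2n\operatorname{div}V'$. This function is of type $\pi$, and $\|f'\|_{H^1(S^n)}\le C\|T\|$. By (6) and (9) on $S^n$,
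$$q_{S^n}(h'+f'g_0)\le-\tfrac12\|T'\|^2_{H^1(S^n)}.$$

For smooth metrics on $S^n$ we have $\mathcal F_{S^n}=\mathcal F_B+\mathcal F_{B'}$, since the boundary terms cancel. By density, $q_{S^n}=q_B+q_{B'}$ on $H^1(S^n)$.

On $B'$ our tensor is $f'g_0$. As $\pi$ is nontrivial, $q_{B'}(f'g_0,g_0)=0$. Hence (8), applied to $B'$, gives $q_{B'}(f'g_0)\ge0$. With $f=f'+\frac2n\operatorname{div}W$, we conclude that
$$q_B(T+fg_0)=q_B(h'+f'g_0)\le-\tfrac12\|T'\|^2_{H^1(S^n)}.$$
The first condition in (10) is clear, and the second holds because $\pi$ is nontrivial.

*(d) Comparison of $T$ and $T'$.* On $B'$ we have $\mathcal DV'=-T'$. By Korn's inequality and Liouville's theorem, there is a conformal Killing field $Y$ of $S^n$ such that
$$\|V'-Y\|_{H^2(B')}\le C\|T'\|_{H^1(S^n)}.$$
Extend $(V'-Y)|_{B'}$ to a field $\tilde V\in H^2(S^n)$ with the same bound. The field $V''=V'-Y-\tilde V$ vanishes on $B'$, so it is tangent on $B$. On $B$,
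$$T=\mathcal D(W+V'')+(T'+\mathcal D\tilde V).$$
Thus $T$ is the projection of $T'+\mathcal D\tilde V$ in the sense of §1.4. Hence $\|T\|\le C\|T'\|_{H^1(S^n)}$, which proves (10). ∎

## 4. Proof of the main theorem

Let $P$ be a point with finite orbit, lying in $\partial M$ if $K=0$. Let $\Gamma$ be its isotropy group, and let $X,U,B,\Sigma$ describe its model. We first construct $\Gamma$-invariant functions with $I_g<\Sigma$.

### 4.1 Choice of the chart

A chart from a neighbourhood of $P$ to a neighbourhood of $0$ in $X$ is *adapted* if $g(0)=\mathcal E$ and $\Gamma$ acts in it by orthogonal maps. Normal or Fermi coordinates are examples.

In an adapted chart, $g$ is conformal to $\exp(h)$, where $h$ is symmetric, trace-free, $\Gamma$-invariant and zero at the origin. Let $h^{(k)}$ be its first nonzero homogeneous Taylor term, if there is one. We call it *trivial* if $h^{(k)}=\mathcal DV$ for a tangent polynomial field $V$, homogeneous of degree $k+1$.

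If it is trivial, we may average $V$ over $\Gamma$. The change of coordinates $x\mapsto x-V(x)$ then gives an adapted chart in which $h=O(|x|^{k+1})$. After finitely many steps, one of two cases occurs:

- **(I)** $h=h^{(k)}+O(|x|^{k+1})$, where $1\le k\le\frac{n-2}2$ and $h^{(k)}$ is not trivial.
- **(II)** $h=O(|x|^{[n/2]})$.

In §§4.2 and 4.3 we make a $\Gamma$-invariant conformal change so that $g=\exp(h)$ near $P$.

### 4.2 The local test function

**Lemma 4.1.** *In case (I), every neighbourhood of $P$ supports a nonzero $\Gamma$-invariant $u\in H^1(M)$ with $I_g(u)<\Sigma$.*

**Proof.** Let $A_j=X\cap\{2^j<|y|<2^{j+1}\}$. We first claim that
$$d_0:=\inf_V\|h^{(k)}-\mathcal DV\|_{L^2(A_0,\mathcal E)}>0,$$
where $V\in H^1(A_0)$ is tangent to $\partial X$. By Korn's inequality, the infimum is attained. If it were zero, §1.4 would show that the minimizer is a polynomial. Its component of degree $k+1$ would then make $h^{(k)}$ trivial.

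Fix a small $\delta>0$. Below, $C$, $\kappa_1$ and $\kappa_2$ are independent of $\delta$ and $\varepsilon$, and $o(\cdot)$ refers to $\varepsilon\to0$ with $\delta$ fixed. Let $\zeta$ be a standard radial cut-off, equal to $1$ for $|x|\le\delta$ and to $0$ for $|x|\ge2\delta$. Put
$$h_\varepsilon(y)=(\zeta h)(\varepsilon y),\qquad\theta=\begin{cases}\varepsilon^{2k}&\text{if }2k<n-2,\\ \varepsilon^{n-2}\log(1/\varepsilon)&\text{if }2k=n-2.\end{cases}$$
Then $\varepsilon^{n-2}=o(\theta)$. The field $h_\varepsilon$ is smooth on $B$ and has $\eta\le C\delta$. By (2), $\|h_\varepsilon\|^2\le C\theta$.

Write $h_\varepsilon=T+\mathcal DV$ as in (3). If $2^{j+1}\le\delta/\varepsilon$, rescaling $A_j$ to $A_0$ gives
$$\|T\|_{L^2(A_j,\mathcal E)}\ge(2^j\varepsilon)^k\,2^{jn/2}(d_0-C\delta).$$
Take $\delta$ so small that $C\delta\le d_0/2$, and sum over these $j\ge0$ using (2). For small $\varepsilon$,
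$$\|T\|^2\ge C^{-1}\varepsilon^{2k}\sum_j2^{j(2k+2-n)}\ge\kappa_1\theta.$$
Proposition 3.3 now provides an invariant $\varphi$ with
$$\|\varphi\|^2\le C\theta,\qquad Q^*(h_\varepsilon,\varphi)\le-\kappa_2\theta.\tag{11}$$

It remains to cut off $1+\varphi$. Choose $\delta'\in(0,\delta)$ and a radial function $0\le\xi\le1$ such that $\xi=1$ for $|x|\le\delta'$, $\xi=0$ for $|x|\ge\delta$, and $|x||\partial\xi|\le\delta$. Put $\xi_\varepsilon(y)=\xi(\varepsilon y)$, and define $\tilde\varphi$ by
$$1+\tilde\varphi=\xi_\varepsilon(1+\varphi).$$
The set $\Omega=\{|y|\ge\delta'/\varepsilon\}$ shrinks to a point of $B$. By (2),
$$\|1-\xi_\varepsilon\|^2+\|h_\varepsilon\|^2_{H^1(\Omega)}=o(\theta),\qquad\|\varphi\nabla\xi_\varepsilon\|_{L^2}\le C\delta\|\varphi\|.$$
It follows that
$$\|\nabla\tilde\varphi\|^2_{L^2}\le\|\nabla\varphi\|^2_{L^2}+(C\delta+o(1))\theta.$$

The difference $\tilde\varphi-\varphi$ is supported in $\Omega$ and has $H^1$ norm at most $C\theta^{1/2}$. By the Hölder and Sobolev inequalities, its norms in $L^2(B)$ and $L^2(\partial B)$ are $o(\theta^{1/2})$. The description of $Q$ in Lemma 3.1 shows that its mixed term with $h_\varepsilon$ is $o(\theta)$. Since the maximizing $s$ is $O(\theta^{1/2})$, formula (7) yields
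$$Q^*(h_\varepsilon,\tilde\varphi)\le Q^*(h_\varepsilon,\varphi)+(C\delta+o(1))\theta.$$

Finally, set
$$u(x)=\varepsilon^{-\frac{n-2}2}\big(U(1+\tilde\varphi)\big)(x/\varepsilon).$$
This function is invariant and supported in $\{|x|\le\delta\}$, where $\zeta=1$. Conformal invariance, Lemma 3.1 and (11) give
$$I_g(u)=I_{g_{h_\varepsilon}}(1+\tilde\varphi)\le\Sigma-(\kappa_2-C\delta-o(1))\theta.$$
We choose $\delta$ small, and then $\varepsilon$ small. ∎

### 4.3 The global test function

In case (II) we use the Green function, following R. Schoen [S], in the asymptotically flat formulation of [LP].

**Lemma 4.2.** *In case (II), suppose that $(M,g)$ is not conformally the hemisphere. There are $\kappa>0$ and positive $\Gamma$-invariant functions $u_\varepsilon\in H^1(M)$ such that, as $\varepsilon\to0$:*

1. *$I_g(u_\varepsilon)\le\Sigma-\kappa\varepsilon^{n-2}$;*
2. *the coefficients of $J_g(tu_\varepsilon)$ tend to those of $J_{g_0}(t)$;*
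3. *$u_\varepsilon=O(\varepsilon^{(n-2)/2})$ uniformly outside any neighbourhood of $P$.*

**Proof.** Let $\lambda=\frac n2-\frac34$, so that $\frac{n-2}2<\lambda<\min([n/2],n-2)$. Apply the two linear operators in (1) to $\zeta|x|^{2-n}$, where $\zeta$ is a radial cut-off. The results are $O(|x|^{\lambda-n})$ in $M$ and $O(|x|^{\lambda+1-n})$ on $\partial M$.

The Green kernel of this coercive boundary problem is $O(\operatorname{dist}^{2-n})$. By Giraud's lemma and rescaled Schauder estimates, the potential of these errors is $O''(|x|^{\lambda+2-n})$. Subtracting it gives an invariant solution of the homogeneous problem on $\hat M=M\setminus\{P\}$:
$$\mathcal G=|x|^{2-n}(1+\psi),\qquad\psi=O''(|x|^\lambda).$$
It is positive by coercivity and the maximum principle.

The metric $\hat g=\mathcal G^{4/(n-2)}g$ has $R=0$ and $H=0$. In the coordinates $z=x/|x|^2$,
$$\hat g=(1+\psi)^{\frac4{n-2}}\exp(\hat h),\qquad\psi,\hat h=O''(|z|^{-\lambda}),$$
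where $\hat h$ is the endomorphism field $h$ written in these coordinates.

Suppose that $\hat M$ were isometric to $X$. Then $X=\mathbb R^n_+$, since $\partial M\ne\emptyset$. By continuity, $M$ would be locally conformally flat with umbilic boundary, and by Liouville's theorem it would be conformally the hemisphere. Hence $\mathfrak m>0$ by Theorem 1.2.

Let $\chi_L$ be a standard radial cut-off, equal to $0$ for $|z|\le L$ and to $1$ for $|z|\ge2L$. For large $L$, consider on $X$ the metric
$$g'=(1+\chi_L\psi)^{\frac4{n-2}}\exp(\chi_L\hat h).$$
It is Euclidean for $|z|\le L$ and equals $\hat g$ for $|z|\ge2L$. With $\alpha$ running from $1$ to $n-1$,
$$R_{g'}=\partial_i(\partial_jg'_{ij}-\partial_ig'_{jj})+O(|z|^{-2\lambda-2}),\qquad 2H_{g'}=2\partial_\alpha g'_{\alpha n}-\partial_ng'_{\alpha\alpha}+O(|z|^{-2\lambda-1}).$$
The divergence theorem gives
$$\mathfrak m_L:=\int_XR_{g'}\,dv_{g'}+2\int_{\partial X}H_{g'}\,d\sigma_{g'}=\mathfrak m+O(L^{n-2-2\lambda}).$$

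Put $U_\varepsilon(z)=\varepsilon^{(n-2)/2}U(\varepsilon z)$. In the variable $y=\varepsilon z$ we have $J_{g'}(tU_\varepsilon)=J_{g_{h_\varepsilon}}(t(1+\varphi_\varepsilon))$, where now
$$h_\varepsilon(y)=(\chi_L\hat h)(y/\varepsilon),\qquad\varphi_\varepsilon(y)=(\chi_L\psi)(y/\varepsilon).$$
The field $h_\varepsilon$ is smooth on $B$, because $h$ is smooth at $P$. Here and below, conformal invariance extends across the point at infinity by a cut-off argument, since $U_\varepsilon=O''(|z|^{2-n})$.

We have $\eta\le CL^{-\lambda}$, and (2) gives $D^2\le C\varepsilon^{n-2}L^{n-2-2\lambda}$. By Lemma 3.1,
$$I_{g'}(U_\varepsilon)\le\Sigma+C\varepsilon^{n-2}L^{n-2-2\lambda},\tag{12}$$
with $C$ independent of $L$.

Let $\tilde U_\varepsilon=U_\varepsilon(0)+\chi_{2L}\,(U_\varepsilon-U_\varepsilon(0))$. This function is constant for $|z|\le2L$, and we extend it by that constant to all of $\hat M$. Set $u_\varepsilon=\mathcal G\tilde U_\varepsilon$. It is invariant, belongs to $H^1(M)$, and satisfies property 3.

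We compare $J_{\hat g}(t\tilde U_\varepsilon)$ with $J_{g'}(tU_\varepsilon)$. Their integrands agree for $|z|\ge4L$. On the remaining compact regions, the gradient and volume terms are $O_L(\varepsilon^n)$, and the nonlinear boundary terms are $O_L(\varepsilon^{n-1})$. Only the curvature terms of $g'$ are left. Thus, for bounded $t$,
$$J_g(tu_\varepsilon)=J_{g'}(tU_\varepsilon)-t^2U(0)^2\,\mathfrak m_L\,\varepsilon^{n-2}+O_L(\varepsilon^{n-1}).$$
Property 2 follows, so the maximum on the left is attained at some $t\to1$. Together with (12), this gives property 1 once $L$ is fixed large enough. ∎

### 4.4 End of the proof

**Proof of Theorems 1 and 2.** Suppose first that $(M,g)$ is conformally the hemisphere. A compact group of conformal maps of the ball is conjugate to a subgroup of $O(n)$. Hence some pull-back of the model metric $g_0$ is $G$-invariant. It solves the problem, and $\mu_G=\Sigma_\partial$ by Theorem 1.1. Since $\Sigma_\partial<\Sigma_{\rm int}$, we have $\mu_G=\Lambda_G$ exactly when $m_\partial=1$.

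Suppose now that $(M,g)$ is not conformally the hemisphere. As $\mu_G\le I_g(1)<\infty$, we may assume that $\Lambda_G$ is finite. Choose $P$ realizing it, so that $O_G(P)=\{P_1,\dots,P_m\}$ and $\Lambda_G=m\Sigma$.

A $\Gamma$-invariant function $u$ has well-defined translates $u_1,\dots,u_m$ under $G$, one for each $P_j$. The function
$$\Phi=(u_1^2+\dots+u_m^2)^{1/2}$$
is $G$-invariant.

In case (I), take $u$ from Lemma 4.1 with the supports of the $u_j$ disjoint. Then $I_g(\Phi)=mI_g(u)<m\Sigma$.

In case (II), take $u=u_\varepsilon$ from Lemma 4.2. Since $|\nabla\Phi|^2\le\sum|\nabla u_j|^2$ and $N,\bar N>2$,
$$E_g(\Phi)\le mE_g(u),\qquad\int_M\Phi^N\ge m\int_Mu^N,\qquad\int_{\partial M}\Phi^{\bar N}\ge m\int_{\partial M}u^{\bar N}.$$
When $c<0$ we also need an upper bound for the boundary integral. At each point, all but at most one of the $u_j^2$ are $O(\varepsilon^{n-2})$. Therefore
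$$\int_{\partial M}\Phi^{\bar N}-m\int_{\partial M}u^{\bar N}\le C\varepsilon^{n-2}\int_{\partial M}u^{\bar N-2}+C\varepsilon^{n-1}=o(\varepsilon^{n-2}),$$
because $u_\varepsilon$ is bounded in $L^{\bar N}(\partial M)$ and tends to zero almost everywhere. For bounded $t$ we obtain
$$J_g(t\Phi)\le mJ_g(tu)+o(\varepsilon^{n-2}).$$
By property 2, the right side is negative at some fixed $t_1$. By §1.1, the maximum of $J_g(t\Phi)$ then lies in $[0,t_1]$. Hence
$$I_g(\Phi)\le m\Sigma-m\kappa\varepsilon^{n-2}+o(\varepsilon^{n-2})<m\Sigma.$$
This proves Theorem 1. Theorem 2 follows from Proposition 2.1. ∎

**Proof of Corollary 3.** For $(K,c)=(1,0)$, $I_g$ is a constant multiple of the power $n/2$ of the first quotient. For $(K,c)=(0,1)$, it is a constant multiple of the power $n-1$ of the second. Evaluating on the models determines the constants, and Theorems 1 and 2 give the result. ∎

**Proof of Corollary 4.** Let $\tilde g$ be the solution given by Theorem 2 for the trivial group. For a conformal diffeomorphism $F$, write $F^*\tilde g=u_F^{4/(n-2)}g$. The functions $u_F$ solve (1) at the level $\mu_{\{\mathrm{id}\}}<\Sigma_\partial$, so they form a precompact set in $H^1$ by Proposition 2.1.

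In particular, $u_F^N$ and $u_F^{\bar N}|_{\partial M}$ are uniformly integrable. Moser iteration and Schauder estimates make the set precompact in $C^\infty$, and its limits are positive by the maximum principle. Each $F$ is an isometry from $F^*\tilde g$ to $\tilde g$, so the conformal group is compact by the Arzelà–Ascoli theorem. Average $g$ over this group and apply Theorem 2 to it. ∎

## Appendix. Details of the computations

Let $\gamma$ be the induced metric and $A$ the second fundamental form of $\partial B$. Put $S=A-c\gamma$. The first variation formula for $\int R+2\int H$ (see [ABL, §2]) gives
$$\mathcal F'(g)\dot g=-\int_B\Big\langle \mathrm{Ric}-\frac R2g+\frac{(n-1)(n-2)}2Kg,\ \dot g\Big\rangle-\int_{\partial B}\big\langle S-(\operatorname{tr}S)\gamma,\ \dot g\big\rangle.\tag{13}$$
Both integrands vanish at $g_0$.

### Proof of Lemma 3.1

We first remove the second derivatives of $h$. Foliate a collar of $\partial B$ by concentric spheres. For the metric $g_h$, let $\nu,A,H,R_{\rm leaf}$ refer to these leaves, and put $Z=H\nu-\nabla_\nu\nu$. The Gauss equation and the identity $\operatorname{div}Z=H^2-|A|^2-\mathrm{Ric}(\nu,\nu)$ give
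$$R=R_{\rm leaf}+H^2-|A|^2-2\operatorname{div}Z.$$
If $\chi$ is supported in the collar and equals $1$ near $\partial B$, then
$$\int_B\chi Ru^2+2\int_{\partial B}Hu^2=\int_B\Big(\chi u^2(R_{\rm leaf}+H^2-|A|^2)+2Z(\chi u^2)\Big).$$

The second derivatives in $R_{\rm leaf}$ are tangential and occur linearly. They can be integrated by parts without boundary terms. The same holds for the second derivatives in $(1-\chi)R$. Since $dv_{g_h}=dv_{g_0}$, we obtain
$$E_{g_h}(u)=\int_B\mathcal A(x,h)(\Xi,\Xi)\,dv_{g_0},\qquad\Xi=(\nabla u,\ u\nabla h,\ u),$$
where the quadratic form $\mathcal A$ depends smoothly on $(x,h)$. Also $d\sigma_{g_h}=j(x,h)\,d\sigma_{g_0}$ with $j$ smooth. This gives the stated form of $Q$.

For $u=1+\varphi$, write $\Xi=(0,0,1)+\Xi_1+\Xi_2$, where $\Xi_1=(\nabla\varphi,\nabla h,\varphi)$ and $\Xi_2=(0,\varphi\nabla h,0)$. By (2), $\|\Xi_2\|_{L^2}\le C\eta\|\varphi\|$. The remainder after the second-order Taylor expansion of $E_{g_h}(u)$ is therefore at most
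$$C\int_B\Big(|h|^3+|h|^2|\Xi_1|+|h||\Xi_1|^2+\big(|h|+|\Xi_1|+|\Xi_2|\big)|\Xi_2|\Big)\le C\eta D^2.$$

For $p\in\{N,\bar N\}$, the second-order remainder of $|1+\varphi|^p$ is bounded by $C(|\varphi|^{\min(3,p)}+|\varphi|^p)$. By the Sobolev and trace inequalities, it contributes $O(D^{2+b})$. The factor $j$ adds $O(\eta D^2)$. The linear terms cancel by (13). Hence
$$J_{g_h}(1+\varphi)=\Sigma+Q(h,\varphi)+O\big((\eta+D^b)D^2\big).\tag{14}$$

The same estimates show that the three coefficients of $J_{g_h}(tu)$ are within $O(D)$ of their model values. By §1.1, the maximum is attained at $t=1+s$ with $s=O(D)$. Apply (14) to $\varphi+s+s\varphi$, and note that $\|s\varphi\|=O(D^2)$. This gives the lemma. ∎

### Proof of Lemma 3.2

On a ball, the radial conformal Killing field $Y$ is a nonzero constant multiple of $\nu$ along the boundary. By (4), the one-form $T(Y,\cdot)$ is divergence-free. Hence $\int_{\partial B}\tau=0$.

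We differentiate (13) in the direction $T$, and denote variations by a dot. In the interior,
$$\dot R=0,\qquad\dot{\mathrm{Ric}}=\tfrac12\nabla^*\nabla T+nKT.$$
The first tensor in (13) therefore has variation $\frac12\nabla^*\nabla T+KT$.

Let $\alpha,\beta$ be orthonormal tangential indices. Differentiating $T_{\beta\nu}=0$ along the boundary, and then using $\operatorname{div}T=0$ and $T_{\alpha\alpha}=-\tau$, we get
$$\nabla_\alpha T_{\beta\nu}=c(\tau\gamma_{\alpha\beta}-T_{\alpha\beta}),\qquad\nabla_\nu T_{\nu\nu}=-nc\tau.$$
The variation of the second fundamental form is
$$\dot A_{\alpha\beta}=\tfrac12\tau A_{\alpha\beta}+\tfrac12\big(\nabla_\nu T_{\alpha\beta}-\nabla_\alpha T_{\beta\nu}-\nabla_\beta T_{\alpha\nu}\big).$$
Consequently,
$$\dot S_{\alpha\beta}=\tfrac12\nabla_\nu T_{\alpha\beta}-\tfrac c2\tau\gamma_{\alpha\beta},\qquad\operatorname{tr}\dot S=\tfrac c2\tau.$$
The second tensor in (13) thus has variation $\frac12\nabla_\nu T_{\alpha\beta}-c\tau\gamma_{\alpha\beta}$.

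Pairing with $g_0$ gives $q(T,g_0)=\frac{n-2}2c\int_{\partial B}\tau=0$. Pairing with $T$ and integrating by parts gives
$$q(T)=-\frac12\int_B(|\nabla T|^2+2K|T|^2)+\frac12\int_{\partial B}\big(T_{\alpha\beta}\nabla_\nu T_{\alpha\beta}-nc\tau^2\big)-\int_{\partial B}\Big(\frac12T_{\alpha\beta}\nabla_\nu T_{\alpha\beta}+c\tau^2\Big),$$
which is (9). ∎

## Bibliography

[Al] S. Almaraz, *Convergence of scalar-flat metrics on manifolds with boundary under a Yamabe-type flow*, J. Differential Equations 259 (2015).

[ABL] S. Almaraz, E. Barbosa, L. L. de Lima, *A positive mass theorem for asymptotically flat manifolds with a non-compact boundary*, Comm. Anal. Geom. 24 (2016).

[Au] T. Aubin, *Problèmes isopérimétriques et espaces de Sobolev*, J. Differential Geom. 11 (1976).

[Br] S. Brendle, *Convergence of the Yamabe flow in dimension 6 and higher*, Invent. Math. 170 (2007).

[BC] S. Brendle, S.-Y. S. Chen, *An existence theorem for the Yamabe problem on manifolds with boundary*, J. Eur. Math. Soc. 16 (2014).

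[BW] S. Brendle, Y. Wang, *A dimension descent scheme for the positive mass theorem in arbitrary dimension*, arXiv:2604.08473.

[CL] E. Carlen, M. Loss, *On the minimization of symmetric functionals*, Rev. Math. Phys. 6 (1994).

[CRS] X. Chen, Y. Ruan, L. Sun, *The Han–Li conjecture in constant scalar curvature and constant boundary mean curvature problem on compact manifolds*, Adv. Math. 358 (2019).

[CS] X. Chen, L. Sun, *Existence of conformal metrics with constant scalar curvature and constant boundary mean curvature on compact manifolds*, Commun. Contemp. Math. 21 (2019).

[Ch] P. Cherrier, *Problèmes de Neumann non linéaires sur les variétés riemanniennes*, J. Funct. Anal. 57 (1984).

[Da] S. Dain, *Generalized Korn's inequality and conformal Killing vectors*, Calc. Var. 25 (2006).

[E1] J. Escobar, *Sharp constant in a Sobolev trace inequality*, Indiana Univ. Math. J. 37 (1988).

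[E2] J. Escobar, *The Yamabe problem on manifolds with boundary*, J. Differential Geom. 35 (1992).

[E3] J. Escobar, *Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary*, Ann. of Math. 136 (1992).

[HL1] Z.-C. Han, Y. Y. Li, *The Yamabe problem on manifolds with boundary: existence and compactness results*, Duke Math. J. 99 (1999).

[HL2] Z.-C. Han, Y. Y. Li, *The existence of conformal metrics with constant scalar curvature and constant boundary mean curvature*, Comm. Anal. Geom. 8 (2000).

[HV] E. Hebey, M. Vaugon, *Le problème de Yamabe équivariant*, Bull. Sci. Math. 117 (1993).

[HS] P. T. Ho, J. Shin, *Equivariant Yamabe problem with boundary*, Calc. Var. 61 (2022).

[LP] J. M. Lee, T. Parker, *The Yamabe problem*, Bull. Amer. Math. Soc. 17 (1987).

[L] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The limit case, I and II*, Rev. Mat. Iberoamericana 1 (1985).

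[M1] F. Madani, *Equivariant Yamabe problem and Hebey–Vaugon conjecture*, J. Funct. Anal. 258 (2010).

[M2] F. Madani, *Hebey–Vaugon conjecture II*, C. R. Math. Acad. Sci. Paris 350 (2012).

[MV] F. Maggi, C. Villani, *Balls have the worst best Sobolev inequalities*, J. Geom. Anal. 15 (2005).

[Mq] F. C. Marques, *Existence results for the Yamabe problem on manifolds with boundary*, Indiana Univ. Math. J. 54 (2005).

[MN] M. Mayer, C. B. Ndiaye, *Proof of the remaining cases of the Yamabe boundary problem*, arXiv:1505.06114.

[S] R. Schoen, *Conformal deformation of a Riemannian metric to constant scalar curvature*, J. Differential Geom. 20 (1984).

[SY] R. Schoen, S.-T. Yau, *On the proof of the positive mass conjecture in general relativity*, Comm. Math. Phys. 65 (1979). For $n\le7$, see R. Schoen, Lecture Notes in Math. 1365 (1989).

[W] E. Witten, *A new proof of the positive energy theorem*, Comm. Math. Phys. 80 (1981).
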